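\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newtheorem{Pro}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newcommand{\Rf}{\mathit{Ref}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prf}{\noindent{\bf Proof}. }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\begin{frontmatter}

\title{THE EXACT NUMBER OF LIMIT CYCLES OF THE PI-CONTROLLED BIOREACTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent It is proved that Cholette's bioreactor model under PI control has
at most two limit cycles, counted with multiplicity, for all set points and
gains, and its bifurcation diagram is determined. The cycle is unique and
hyperbolic whenever the set point is linearly unstable. Two cycles coexist
for some gains if and only if the set point exceeds three times the
concentration of maximal reaction rate. The local center suggested by earlier
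simulations does not exist. The bound holds for every Haldane rate whose
inhibition constant is at least its saturation constant. It follows from two
new criteria for Li\'enard systems, which cover parameters where the recent
two-cycle tests fail.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Substrate inhibition makes the rate of an enzymatic reaction fall at high
concentrations, and a continuous stirred tank reactor (CSTR) working in this
regime often needs feedback. For the imperfectly mixed reactor of Lo and
Cholette \cite{LC}, proportional integral (PI) control was studied by Sree and
Chidambaram \cite{SC}. Ibarra-Junquera and Rosu \cite{IR} observed that the
closed loop is a Li\'enard system with rational damping. They located the Hopf
value $K_c^H$ of the proportional gain and gave an interval of gains below it
for the existence of a limit cycle. With a theorem of Xiao and Zhang
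\cite{XZ}, they obtained uniqueness at one particular gain for each
sufficiently large set point. Between that gain and $K_c^H$ the question
remained open, and their simulations suggested a period annulus.

Sharp bounds for Li\'enard systems
\begin{equation}\label{lien}
\ddot x+f(x)\dot x+x=0,\qquad F(x)=\int_0^xf,
\end{equation}
are known only under special assumptions. There is at most one cycle for
quartic $F$ \cite{LL}. There are at most two for odd quintic $F$ \cite{Ry}
and, by a recent preprint, for every quintic $F$ \cite{OA}. The closest work
to ours is that of Cao, Chen and Tang \cite{CCT}. Besides several uniqueness
tests, they prove that there are at most two cycles if $x^2f''-3xf'+3f$ keeps
one sign, and they give a second test for dampings with a single zero. In
Section~\ref{case} we show that the bioreactor can violate both hypotheses
throughout the range of gains in which it has two cycles.

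In this paper we count the limit cycles of the bioreactor for all values of
its parameters, and we do so for a whole family of Haldane rates
(Theorem~\ref{main}). The principal tool is Theorem~\ref{double}. It shows
that a non-hyperbolic cycle is double, and of a fixed type, if Chiellini's
function $(x/f)'/f$ is suitably monotone. (This function is constant in the
classical integrable case \cite{Ch}.) The damping may change sign twice, and
$f/x$ need not be concave in $x^2$ on the negative side. The new idea is to
compare the two halves of a cycle at equal values of their partial
multipliers, which removes the scale of the orbit from the problem.

The paper is organized as follows. Section~\ref{model} presents the model and
Section~\ref{half} the equations of half-orbits. Existence, uniqueness and
multiplicity of cycles are treated in Sections~\ref{exist}, \ref{uniq} and
\ref{mult}, and they are combined in Section~\ref{number}. The consequences
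for Cholette's model and for the center problem are in Sections~\ref{case} and
\ref{center}.

\section{The Dynamical Model}\label{model}

Let $X$ be the substrate concentration, $\Rf$ its set point and $Y$ the
integrated error. The closed loop is
\begin{equation}\label{loop}
\begin{split}
\dot X&=-CX-\frac{K_1X}{1+\beta K_2X+K_2^2X^2}
        -C\bigl(K_c(X-\Rf)+K_iY\bigr),\\
\dot Y&=X-\Rf .
\end{split}
\end{equation}
The effective dilution rate $C$, the kinetic constants $K_1,K_2$, the integral
gain $K_i$ and $\Rf$ are positive, and $K_c$ is real. The model of \cite{IR}
is the case $\beta=2$. The Haldane rate $VX/(K_S+X+X^2/K_I)$ corresponds to
$\beta=\sqrt{K_I/K_S}$. We assume $\beta\ge1$.

Put $s=K_2X$, $s_0=K_2\Rf$, $x=s-s_0$, and use the time $\sqrt{CK_i}\,t$.
Eliminating $Y$ gives (\ref{lien}) with
\begin{equation}\label{damp}
f(x)=\mu+\varepsilon R'(s_0+x),\qquad R(s)=\frac{s}{Q(s)},\qquad
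Q(s)=1+\beta s+s^2,
\end{equation}
where $\mu=(1+K_c)\sqrt{C/K_i}$ and $\varepsilon=K_1/\sqrt{CK_i}$. We write
\[
\mu_H=-\varepsilon R'(s_0),\qquad s_B=1+\sqrt{\beta+2},
\]
so that $f(0)=\mu-\mu_H$.

For $\beta<2$ we count the cycles with $s$ in the physical range
$\mathcal S=[0,\infty)$. For $\beta\ge2$ we have $Q=(s+p_1)(s+p_2)$ with
$0<p_1\le1\le p_2$, and we use the larger range $\mathcal S=(-p_1,\infty)$.
The \emph{amplitude} of a cycle is $\rho=-\min x$. It is called admissible if
$\rho>0$ and $s_0-\rho\in\mathcal S$. Direct differentiation gives
\begin{equation}\label{R3}
R'=\frac{1-s^2}{Q^2},\qquad
R'''=\frac{6\,[\beta+2-(s-1)^2]\,[(s+1)^2+\beta-2]}{Q^4}.
\end{equation}
In the interior of $\mathcal S$, therefore, $R'''$ has the sign of $s_B-s$.
Since $R''\to0$ at infinity, $R''>0$ on $[s_B,\infty)$.

\begin{Pro}\label{three}
Let $L$ be affine, and let $R'-L$ have zeros $s_1\le s_2\le s_3$ in
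$\mathcal S$, listed with multiplicity, with $s_1<s_3$. Then $L'>0$ and
\[
R'(s)-L(s)=-(s-s_1)(s-s_2)(s-s_3)\,n(s),
\]
where $n$ is positive, decreasing and convex on $[s_1,\infty)$.
\end{Pro}

\Prf By Rolle's theorem $R''=L'$ at two distinct points of $[s_1,s_3]$, and
$s_B$ lies between them. Hence $L'>0$ and $R'(s_1)<R'(s_3)<0$, so $s_1>1$.
There are numbers $\nu_0,\nu_1$ with
\[
LQ^2+s^2-1=L'\,(s-s_1)(s-s_2)(s-s_3)\,(Q+\nu_1s+\nu_0).
\]
We claim that both are positive.

If $\beta>2$, setting $s=-p_1$ and $s=-p_2$ gives
$\nu_0-\nu_1p_1>0>\nu_0-\nu_1p_2$, which proves the claim. If $\beta=2$,
setting $s=-1$ gives $\nu_0=\nu_1$. Dividing by $s+1$ and setting $s=-1$ again
gives $\nu_1>0$. If $\beta=2\cos\psi$ with $0<\psi\le\pi/3$, setting
$s=-e^{i\psi}$ gives
\[
\nu_1-\nu_0e^{-i\psi}=K(\sin\varphi+i\cos\varphi),\qquad K>0,\quad
\varphi=\sum_j\arg(s_j+e^{i\psi}).
\]
As $s_j>1$, we have $0<\varphi<3\psi/2\le\pi/2$. The imaginary part gives
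$\nu_0>0$, and then the real part gives $\nu_1>0$.

Thus $n$ is a positive combination of $1/Q$, $1/Q^2$ and $s/Q^2$. For $s\ge1$
we have $sQ'\ge Q$, $Q'\ge2s$ and $Q'^2\ge Q$, so these three functions
decrease. They are convex because $(1/Q)''=2(Q'^2-Q)/Q^3$ and
$(s/Q^2)''=(6sQ'^2-4QQ'-4sQ)/Q^4$. \fin

\section{The Li\'enard System on Half-Orbits}\label{half}

In this section $f$ is any smooth function on an interval containing $0$. We
work in the plane $(x,v)$, where $v=\dot x$, and put
\[
z=\frac{x^2}2,\qquad \lambda=\frac fx,\qquad
k=\frac{d\lambda}{dz}=\frac{xf'-f}{x^3},\qquad
c=-\frac k{\lambda^3}=\frac{f-xf'}{f^3}.
\]
The last quantity, defined where $f\ne0$, is Chiellini's function.

The orbit through a point of the $x$-axis with $z=h>0$, called the \emph{tip},
meets each vertical line between the tip and the origin at two points $(x,a)$
and $(x,-b)$, with $a,b>0$. We call this piece of orbit an \emph{arch}, and its
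end at $x=0$ the \emph{base}. On either side of the origin,
\begin{equation}\label{ab}
a_z=-\frac1a-\lambda,\qquad b_z=-\frac1b+\lambda,\qquad
a_{hz}=\frac{a_h}{a^2},\qquad b_{hz}=\frac{b_h}{b^2}.
\end{equation}
Near the tip $a,b\sim\sqrt{2(h-z)}$ and $a_h,b_h>0$, so $a_h,b_h>0$
everywhere. The width $\sigma=a+b$ satisfies $\sigma_z=-\sigma/(ab)<0$ and
$\sigma_h>0$. We may therefore use $(x,\sigma)$ as coordinates, and
$\partial_\sigma$ will mean differentiation at fixed $x$. Define
\[
\xi=\log\frac ab,\quad \theta=\log\frac{a_h}{b_h},\quad
\zeta=\sigma\lambda,\quad \Omega=\sigma\partial_\sigma\theta,\quad
j=\partial_\sigma(\xi+\theta),
\]
\[
w=\frac{ab}{\sigma^2}=\frac1{4\cosh^2(\xi/2)},\quad
\alpha=\frac{e^\theta}{1+e^\theta},\quad
\Gamma=\alpha e^{-\xi}+(1-\alpha)e^\xi .
\]
Arches are always traversed from the tip to the base. The derivative along an
arch with respect to $\log\sigma$ is
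\[
D=-ab\,\frac d{dz}=\sigma\partial_\sigma-\frac{\sigma^2w}{x}\,\partial_x .
\]
Up to normalization, the variables $\xi,\theta$ and the first two equations
below are those of \cite{CCT}.

\begin{Pro}\label{eqs}
Along an arch,
\begin{gather}
D\xi=\zeta-2\sinh\xi,\qquad D\theta=2\sinh\xi,\qquad
D\zeta=\zeta-k\sigma^3w,\label{xi}\\
D\Omega=(1+\Gamma)\Omega
 +2(1-\alpha)e^\xi(1+e^\xi)\bigl(e^{\theta-3\xi}-1\bigr),\label{Om}\\
Dj=\Gamma(j-\lambda),\qquad
\sigma j=\Omega+\alpha(1+e^{-\xi})-(1-\alpha)(1+e^\xi).\label{j}
\end{gather}
Near the tip $\xi,\theta,\Omega$ are smooth and odd in $\sigma$, and
\begin{equation}\label{tip}
\xi=\tfrac13\zeta+O(\sigma^3),\qquad \theta=\tfrac23\zeta+O(\sigma^3),\qquad
\Omega=3\theta-\tfrac43\zeta+O(\sigma^5).
\end{equation}
\end{Pro}

\Prf Equations (\ref{xi}) follow from (\ref{ab}). Since $a_h=\alpha\sigma_h$,
we also get
\[
D\sigma_h=-\Gamma\sigma_h,\qquad
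\theta_{hz}=\frac{2b_h}{b^3}-\frac{2a_h}{a^3},\qquad
(\xi+\theta)_{hz}=\lambda\sigma_{hz}.
\]
Substitution in $\Omega=\sigma\theta_h/\sigma_h$ and
$j=(\xi+\theta)_h/\sigma_h$ gives (\ref{Om}) and (\ref{j}).

At the tip the orbit has a quadratic tangency with the vertical, so
$a\mapsto-b$ extends to a smooth involution. Hence $a-b$ is a smooth function
of $(x,\sigma)$ that is even in $\sigma$ and vanishes at $\sigma=0$. This gives
the parity, and (\ref{xi}) gives the leading terms of $\xi$ and $\theta$.
Applying $\sigma\partial_\sigma$ to the expansion of $\theta$ gives the last
formula. \fin

We shall often use the following consequence of variation of constants. If
$Du=\kappa u+g$ with $g\ge0$, and $u\exp(-\int\kappa\,d\log\sigma)\to0$ at the
tip, then $u\ge0$. The condition at the tip holds, for instance, if $u$ is
bounded and $\kappa\to-2$.

A periodic orbit consists of a right arch, with index $1$, and a left arch,
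with index $2$, having the same positive $a,b$ at the base. The quantities
$\xi,\theta,\Omega$ are continuous up to the base. Let $P_i:b\mapsto a$ be the
two half-maps on $x=0$. The return map is $P_2\circ P_1^{-1}$, and
\begin{equation}\label{P}
P_i'=e^{\theta_i},\qquad
P_i''=e^{\theta_i}(1+e^{\theta_i})\,\Omega_i/\sigma .
\end{equation}
The multiplier of the orbit is thus $e^{\theta_2-\theta_1}$, evaluated at the
base.

The next statement is a form of Filippov's classical comparison (see
\cite{ZDHD}). Here $F_i$ is $F$ regarded as a function of $z$ on the $i$th
arch.

\begin{Pro}\label{fil}
Suppose that two arches have the same $a,b>0$ at levels $z_1$ and $z_2$. Then
\[
\Delta(z)=F_1(z_1+z)-F_1(z_1)-F_2(z_2+z)+F_2(z_2)
\]
changes sign or vanishes identically for $0<z<\min_i(h_i-z_i)$.
\end{Pro}

\Prf By symmetry it is enough to exclude $\Delta\ge0$, $\Delta\not\equiv0$.
The function $u=a_2-a_1-\Delta$ vanishes at $z=0$ and satisfies
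$u'=(u+\Delta)/(a_1a_2)$. So it is nondecreasing and eventually positive. The
same holds for $b_1-b_2-\Delta$. When the first tip is reached, we thus have
$a_2>0$ and $b_1>0$. This is impossible, since $a=b=0$ at a tip. \fin

\section{Existence of Limit Cycles}\label{exist}

The gain $\mu$ rotates the vector field in the sense of Duff \cite{Du}. We use
this to arrange all the periodic orbits on one curve, a device also employed in
\cite{CCT}. With $B=\beta+2s_0$ and $y=s_0^2-1-u^2$, put
\begin{equation}\label{Phi}
\Phi(u)=-\frac{R(s_0+u)-R(s_0-u)}{2u}=\frac{y}{y^2+\beta By+B^2}.
\end{equation}

\begin{Pro}\label{curve}
Fix $\beta,s_0,\varepsilon$. For each admissible $\rho$ there is exactly one
value $\mu=\A(\rho)$ for which the orbit through $(-\rho,0)$ is periodic. The
function $\A$ is analytic and has the following properties.
\begin{itemize}
\item[(i)] $\A'(\rho)$ has the sign of the multiplier minus one. If the
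multiplier is one and $P_1''>P_2''$, then $\A''(\rho)<0$.
\item[(ii)] $\varepsilon\inf_{(0,\rho)}\Phi<\A(\rho)<
\varepsilon\sup_{(0,\rho)}\Phi$. In particular $\A(0^+)=\mu_H$.
\item[(iii)] $\A(\rho)>-2-\varepsilon\max\{R'(s_0),0\}$. If $\beta\ge2$, then
$\limsup\A(\rho)\le-2$ as $\rho\to s_0+p_1$.
\end{itemize}
\end{Pro}

\Prf The forward and backward orbits of $(-\rho,0)$ begin as graphs
$v=\pm v_\pm(x)$, with $v_\pm>0$ on maximal intervals $(-\rho,\ell_\pm)$, where
$\ell_\pm\in[0,\infty]$. They satisfy $v_\pm'=\mp f-x/v_\pm$. The sum
$\sigma=v_++v_-$ increases for $x<0$ and obeys $\sigma\sigma'\le-4x$ for $x>0$.
So $\ell_+$ and $\ell_-$ cannot both be $0$, and cannot both be $\infty$.

The numbers $\ell_\pm$ depend continuously on $\mu$. This includes the value
$0$, which occurs only when the origin is a hyperbolic node. For large $\mu$ we
have $f>0$ on $[-\rho,\infty)$, so $x^2+v^2$ decreases and
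$\ell_+<\rho<\ell_-$. For large $-\mu$ the inequalities are reversed. Hence
$0<\ell_+=\ell_-<\infty$ for some $\mu$. The variation
$\eta=\partial_\mu(v^2/2)$ at fixed $x$ starts from zero and solves
$\dot\eta=-f\eta-v^2$. Therefore
$\partial_\mu\ell_+<0<\partial_\mu\ell_-$ whenever these numbers are finite and
positive. This proves that $\A$ is well defined and analytic, and that
$\ell_+<\ell_-$ exactly when $\mu>\A(\rho)$.

(i) The multiplier is $\partial_\rho\ell_+/\partial_\rho\ell_-$, and the orbit
moves inward exactly when $\ell_+<\ell_-$. If $P_1'=P_2'$ and $P_1''>P_2''$,
the displacement is inward and of second order on both sides. Then
$\ell_+-\ell_-$ has a nondegenerate maximum in $\rho$. Implicit differentiation
gives both claims.

(ii) Apply Proposition~\ref{fil} at the base, noting that
$F(u)-F(-u)=2u(\mu-\varepsilon\Phi(u))$ and that $\Phi$ is not constant on any
interval.

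(iii) If $\mu\le-2-\varepsilon\max\{R'(s_0),0\}$, then $f\le-2$ for $x\ge0$.
The sector $v\ge x\ge0$ is then forward invariant, and there is no periodic
orbit.

Now let $\beta\ge2$ and fix $\mu>-2$. Every forward orbit leaves the first
quadrant. Otherwise $x\to\infty$, while the polar angle $\phi$ satisfies
$\dot\phi=-1-f\sin\phi\cos\phi$, which is eventually below a negative constant.
For $x<0$ the function $F$ is bounded above, and it tends to $-\infty$ at the
pole. As $(v_++F)'=-x/v_+$, the value $v_+(0)$ stays bounded when
$\rho\to s_0+p_1$, and so does $\ell_+$. On the other hand $v_--F$ increases for
$x<0$. Hence $v_-(0)\ge-F(-\rho)\to\infty$ and $\ell_-\to\infty$. Thus
$\A(\rho)<\mu$ near the end of the admissible range. \fin

\section{Uniqueness of Limit Cycles}\label{uniq}

The following criterion compares the two sides only at points where $f/x$
takes the same value.

\begin{Thm}\label{unique}
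Let $f$ be smooth with $f(0)<0$. Suppose that $k(x_1)>k(x_2)$ whenever
\begin{equation}\label{U}
x_2<0<x_1,\qquad \lambda(x_1)=\lambda(x_2),\qquad F(x_1)>F(x_2).
\end{equation}
Then every periodic orbit of (\ref{lien}) is hyperbolic and stable. In
particular there is at most one.
\end{Thm}

\Prf Parametrize both arches of a periodic orbit by $\sigma\in(0,\Sigma]$. We
have $\xi_1=\xi_2$ at $\Sigma$, and $\lambda_1-\lambda_2\to-\infty$ there. By
(\ref{xi}), $\xi_1>\xi_2$ just before $\Sigma$.

Suppose that $\xi_1-\xi_2$ has a zero in $(0,\Sigma)$, and let $\sigma_*$ be the
last one. At $\sigma_*$ the arches have the same $a,b$, at some levels
$z_1,z_2$, and $\lambda_1\ge\lambda_2$ by (\ref{xi}). From (\ref{ab}),
\[
\frac d{d\sigma}\Bigl(F+\frac{a-b}2\Bigr)=-\frac12\tanh\frac\xi2 .
\]
Integrating over $(\sigma_*,\Sigma)$ gives $F_1(z_1)>F_2(z_2)$.

Consider $\delta(z)=\lambda_1(z_1+z)-\lambda_2(z_2+z)$, for which
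$\delta(0)\ge0$. As long as $\delta\ge0$, the inequality
$F_1(z_1+z)>F_2(z_2+z)$ persists, so the hypothesis gives $\delta'>0$ at every
zero of $\delta$. Hence $\delta>0$ for $z>0$, which contradicts
Proposition~\ref{fil}.

Thus $\xi_1>\xi_2$ on $(0,\Sigma)$, and (\ref{xi}) gives $\theta_1>\theta_2$ at
the base. Finally, two adjacent cycles cannot both be stable. \fin

\begin{Pro}\label{checkU}
The damping (\ref{damp}) satisfies the hypotheses of Theorem~\ref{unique}
whenever $\mu<\mu_H$.
\end{Pro}

\Prf Assume (\ref{U}), let $\lambda_*$ be the common value of $\lambda$, and put
$\psi=f-\lambda_*x$. Then $\psi(x_i)=0$, $\psi(0)<0$ and
$k(x_i)=\psi'(x_i)/x_i^2$. If $\psi$ has no third zero in $[x_2,x_1]$, counting
multiplicity, then $\psi'(x_2)<0<\psi'(x_1)$ and we are done.

Otherwise Proposition~\ref{three} gives $\lambda_*>0$ and
\[
\psi=(x-x_2)(x_1-x)(x-x_*)\,n(x),
\]
with $n$ positive and decreasing. Here $0<x_*\le x_1$, because $\psi(0)<0$.
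Suppose that $|x_2|>x_1$. Then the midpoint of $[x_2,x_1]$ is less than $x_*$,
and
\[
\int_{x_2}^{x_1}\psi\,dx\le
n(x_*)\int_{x_2}^{x_1}(x-x_2)(x_1-x)(x-x_*)\,dx<0 .
\]
This gives $F(x_1)-F(x_2)=\lambda_*(x_1^2-x_2^2)/2+\int\psi<0$, contrary to
(\ref{U}). So $|x_2|\le x_1$, and
\[
\frac{-k(x_2)}{x_1-x_2}=\frac{(x_*+|x_2|)\,n(x_2)}{x_2^2}
>\frac{n(x_1)}{x_1}>\frac{(x_1-x_*)\,n(x_1)}{x_1^2}
=\frac{-k(x_1)}{x_1-x_2}.
\]
Hence $k(x_1)>k(x_2)$. \fin

\section{Multiplicity of Limit Cycles}\label{mult}

We first show that a positive nondecreasing damping has a convex half-map. The
proof uses homotheties, in the spirit of Massera \cite{Ma}.

\begin{Pro}\label{convex}
If $f>0$ and $f'\ge0$ for $x>0$, then $\Omega>0$ at all points of a right arch
between the tip and the base.
\end{Pro}

\Prf By (\ref{xi}), $\xi>0$. Put $E=\sigma\partial_\sigma+x\partial_x$ and
$t=\tanh(\xi/2)$. Since $dw/d\xi=-tw$, we have
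$ED-DE=t\,(E\xi)(\sigma\partial_\sigma-D)$. Moreover $E\zeta=\sigma f'$.
Applying $E$ to (\ref{xi}) gives
\begin{align*}
D(E\xi)&=\sigma f'
 -\bigl[2\cosh\xi+t(\sigma\partial_\sigma\xi-D\xi)\bigr]E\xi,\\
D(E\theta)&=\bigl[2\cosh\xi+t(2\sinh\xi-\Omega)\bigr]E\xi .
\end{align*}
Both $E\xi$ and $E\theta$ vanish at the tip, where the first bracket tends to
$2$. Hence $E\xi\ge0$. From the expression of $D$,
\begin{equation}\label{Eth}
E\theta=\Omega+\frac{x^2}{ab}\,(\Omega-2\sinh\xi).
\end{equation}
Wherever $E\theta<0$, this forces $\Omega<2\sinh\xi$, and so $D(E\theta)\ge0$.
Therefore $E\theta$ never becomes negative, and (\ref{Eth}) gives $\Omega>0$.
\fin

\begin{Thm}\label{double}
Suppose that the smooth function $f$ satisfies the following conditions.
\begin{itemize}
\item[(H1)] For $x>0$ we have $f>0$, $f'\ge0$, $c>0$ and $c'<0$.
\item[(H2)] There is $x_c<0$, possibly the left end of the domain, such that
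$k\ge0$ for $x_c<x<0$ and $k<0$ for $x<x_c$. At the points $x<x_c$ where $f<0$,
we have $c'\le0$.
\end{itemize}
Then $P_1''>P_2''$ at every periodic orbit of (\ref{lien}) with multiplier one.
Such an orbit is a double limit cycle, stable from outside and unstable from
inside.
\end{Thm}

\Prf At the base both arches have the same values $\xi_e,\theta_e$ of
$\xi,\theta$. By (\ref{P}) we must prove that $\Omega_1>\Omega_2$ there.

\emph{Step 1: the right arch.} Here $k<0$, so $D\zeta>0$. Since
$D^2\xi=D\zeta-2\cosh\xi\,D\xi$, we get $D\xi>0$. Thus $\xi_1$ and $\theta_1$
increase from $0$ to $\xi_e>0$ and $\theta_e>0$. For $0<\xi<\xi_e$ we may write,
along this arch,
\[
\theta=T(\xi),\qquad \zeta=Z(\xi),\qquad c=c_1(\xi).
\]
Then $T'>0$, and $c_1$ is positive and strictly increasing by (H1). By
(\ref{tip}), $Z$ is smooth at $0$, with $Z(0)=0$ and $Z'(0)=3$.

\emph{Step 2: the left arch.} We call $x<x_c$ the first stage, which may be
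empty, and the rest of the arch the second stage. The function $\lambda$
increases in the first stage and is nonincreasing in the second. Let $\lambda_0$
be its value at the tip.

After multiplication by a positive integrating factor, $\xi_2$ starts from zero
and has a derivative with the sign of $\lambda$. The set where $\lambda>0$ is an
interval, and $\xi_e>0$. So there is $\sigma_1\ge0$ such that $\xi_2<0$ for
$0<\sigma<\sigma_1$ and $\xi_2>0$ for $\sigma>\sigma_1$. If $\lambda_0\ge0$, then
$\sigma_1=0$. If $\lambda_0<0$, then $\sigma_1>0$, $\lambda(\sigma_1)>0$, and
$\lambda\ge\lambda_0$ on $(0,\sigma_1]$. The first stage is nonempty whenever
$\lambda_0\le0$. After $\sigma_1$ the function $\theta_2$ increases from a
nonpositive value to $\theta_e$. Hence $\theta\in(0,\theta_e]$ is a parameter on
the final part of the left arch, as it is on the whole right arch.

We claim that
\begin{equation}\label{start}
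\lambda_0\le0\quad\Longrightarrow\quad
\Omega_2<0\ \text{ for small }\theta>0 .
\end{equation}
If $\lambda_0=0$, then $\zeta\sim K\sigma^3$ with $K>0$. By (\ref{xi}),
$\xi\sim K\sigma^3/5$ and $\theta\sim2K\sigma^3/15$. Then (\ref{tip}) gives
$\Omega\sim-14K\sigma^3/15$.

Let $\lambda_0<0$. We have $D(j-\lambda)=\Gamma(j-\lambda)-D\lambda$, with
$j-\lambda=O(\sigma^2)$ and $\Gamma=1+O(\sigma^2)$ at the tip. So $j<\lambda$ in
the first stage, and there $j$ decreases from $\lambda_0$. As
$\lambda\ge\lambda_0$ up to $\sigma_1$, equation (\ref{j}) keeps $j<\lambda_0$ up
to $\sigma_1$. At that point $\xi=0$ and
\[
0\ge\theta=\int_0^{\sigma_1}\lambda\,d\sigma\ge\sigma_1\lambda_0>\sigma_1j .
\]
By (\ref{j}), $\Omega=\sigma_1j-2\tanh(\theta/2)<\theta-2\tanh(\theta/2)\le0$.
While $\theta\le0\le\xi$, the last term of (\ref{Om}) is nonpositive. So
$\Omega$ is still negative when $\theta$ reaches $0$, which proves
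(\ref{start}).

\emph{Step 3: $\xi_2\ge\xi_1$ at equal values of $\theta$.} At the points of the
left arch where $0<\xi_2<\xi_e$, put
\[
u=\theta_2-T(\xi_2),\qquad \eta=\zeta_2-Z(\xi_2),\qquad
G=-k\sigma^3-c_1(\xi_2)\,\zeta_2^3 .
\]
Subtracting the equations (\ref{xi}) of the two arches gives
\[
Du=-T'\eta,\qquad D\eta=\kappa\eta+wG,\qquad
\kappa=1-Z'+c_1w\,(\zeta_2^2+\zeta_2Z+Z^2).
\]

We show that once $\eta$ is negative, it stays negative for as long as it is
defined. In the second stage, a zero of $\eta$ has $\zeta_2>0$ and $k\ge0$. So
$D\eta<0$ there, and $\eta$ cannot reach zero from below.

In the part of the first stage after $\sigma_1$ we have $\lambda>0$ and
$D\zeta_2>0$. As in Step 1, $\xi_2$ increases there. By (H2),
$G/\zeta_2^3=c-c_1(\xi_2)$ is then strictly decreasing. As
$\sigma\downarrow\sigma_1$, the function $\eta$ has a nonnegative limit, and
$\kappa$ is bounded if $\sigma_1>0$ and tends to $-2$ if $\sigma_1=0$. So
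$\eta\ge0$ for as long as $G\ge0$. If $\eta<0$ at some point, it follows that
$G<0$ for the rest of the first stage, and $\eta$ remains negative.

Now suppose that $u>0$ somewhere, and take a maximal interval on which $u$ is
defined and positive. At its initial end $u\to0$, or $\xi_2\to0$, or
$\xi_2\to\xi_e$. In each case the limit of $u$ is nonpositive. Hence $Du>0$,
that is $\eta<0$, at some point of the interval. From there on $u$ increases.
Since $T(\xi_2)\le\theta_e-u$, the value $\xi_2$ stays away from $\xi_e$ up to
the base, where it must equal $\xi_e$. This contradiction shows that $u\le0$,
which is the assertion.

Equality cannot hold for all $\theta$. It would give $\eta\equiv0$ and
$G\equiv0$ on an interval, which is impossible in either stage.

\emph{Step 4: comparison of $\Omega$.} With $\chi=e^\xi>1$, equations
(\ref{xi}) and (\ref{Om}) give
\[
\frac{d\Omega}{d\theta}=\mathcal F(\theta,\chi,\Omega)
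=\frac{\alpha(\Omega+2/\chi)+(1-\alpha)\chi(\Omega-2\chi)}{\chi-1}.
\]
This equation does not contain $f$. For $\theta>0$ we have $\alpha>1-\alpha$,
and so
\begin{align*}
(\chi-1)^2\,\mathcal F_\chi
&=-\Omega-2\alpha\,\frac{2\chi-1}{\chi^2}+2(1-\alpha)\chi(2-\chi)\\
&\le-\Omega-2(1-\alpha)\,\frac{(\chi-1)^3(\chi+1)}{\chi^2}.
\end{align*}
Thus $\mathcal F$ is strictly decreasing in $\chi$ when $\Omega\ge0$. By
Proposition~\ref{convex} and Step 3, the difference
$\delta=\Omega_1-\Omega_2$ satisfies
\[
\frac{d\delta}{d\theta}=\Bigl(1-\alpha+\frac1{\chi_2-1}\Bigr)\delta+g,\qquad
g=\mathcal F(\theta,\chi_1,\Omega_1)-\mathcal F(\theta,\chi_2,\Omega_1)\ge0,
\]
with $g\not\equiv0$. If $\lambda_0\le0$, then $\delta>0$ for small $\theta$ by
(\ref{start}). If $\lambda_0>0$, then (\ref{tip}) gives $\delta=O(\theta^3)$,
and the coefficient of $\delta$ is $2/\theta+O(1)$. So $\delta$ times the
integrating factor tends to zero at $\theta=0$. In both cases
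$\delta(\theta_e)>0$. \fin

\begin{Pro}\label{checkH}
The damping (\ref{damp}) satisfies (H1) and (H2) whenever $s_0>s_B$ and
$\mu\ge\mu_H$.
\end{Pro}

\Prf Put $\nu=f-xf'$. Then $c=\nu/f^3$ and
\[
c'=-\mathcal E[f]/f^4,\qquad \mathcal E[f]=xff''+3f'(f-xf').
\]

\emph{Condition (H1).} For $x>0$ the function $f$ is increasing and strictly
concave, and $f(0)\ge0$. So $f$, $f'$ and $c$ are positive. Let
$\tilde f=f-f(0)$. Then
\[
\mathcal E[f]=\mathcal E[\tilde f]+f(0)(xf''+3f'),\qquad
\mathcal E[\tilde f]=\tilde f\,(xf''+3f')-3xf'^2 .
\]
It is therefore enough to prove $\mathcal E[\tilde f]>0$. This sign is unchanged
by positive rescalings of $x$ and $\tilde f$. With $Q,Q'$ evaluated at $s_0$,
put
\[
u=\frac{Q'}Q\,x,\qquad q=\frac Q{Q'^2},\qquad \vartheta=\frac{s_0Q'}Q,\qquad
Q_0=1+u+qu^2 .
\]
Then $1<\vartheta<2$ and $q\vartheta\le1/2$, and $R$ is a positive multiple of
$(u+\vartheta)/Q_0$. Subtracting its linear part, we find that the primitive of
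$\tilde f$ is a positive multiple of
\[
\frac{u^2(1+\gamma u)}{Q_0},\qquad
\gamma=\frac{q(\vartheta-1)}{\vartheta-1-q\vartheta}.
\]
The denominator of $\gamma$ is positive because $R''(s_0)>0$, and $\gamma<1$
because $R'''(s_0)<0$. Let $d=\gamma-q$ and $m=d-\gamma q$. Then
$m=q^2/(\vartheta-1-q\vartheta)$, $d=\vartheta m$ and
$\gamma q=(\vartheta-1)m$. Hence
\begin{equation}\label{par}
0<\gamma<1,\qquad 0<\gamma q<m<d,\qquad dq\le m/2 .
\end{equation}
In these units $\tilde f=uN/Q_0^2$ and $\tilde f'=2H/Q_0^3$, where
\[
N=2+(1+3\gamma)u+2\gamma u^2+\gamma qu^3,\qquad H=1+3\gamma u+3du^2+mu^3 .
\]
It follows that $\mathcal E[\tilde f]=6u^2M/Q_0^6$, with
\[
M=\tfrac13H'NQ_0+H\,(NQ_0'-N'Q_0)=\sum_{i=0}^6M_iu^i .
\]
Expanding the products gives
\begin{align*}
M_0&=1-\gamma,\qquad M_1=6\gamma(1-\gamma),\qquad
M_2=5\gamma q+10(1-\gamma)d,\\
M_3&=6(1-\gamma)d+q(4\gamma^2+10\gamma-16q),\\
M_4&=m(1-\gamma+11q+3\gamma q)+\gamma q^2(3\gamma-1),\\
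M_5&=2q\bigl(m(2\gamma+1)-\gamma^2q\bigr),\qquad M_6=\gamma q(m-dq).
\end{align*}
All of these are positive by (\ref{par}). For $M_4$ and $M_5$ use $\gamma q<m$.
For $M_3$, the inequality $d>\gamma q$ gives $M_3>2q(8d-\gamma^2)$, and
$\gamma^2=\gamma d+\gamma q<2d$. This proves (H1).

\emph{Condition (H2).} For $x<0$, $k$ has the sign of $\nu$. We have
$\nu(0)\ge0$ and $\nu'=-xf''$. So $\nu>0$ on $[s_B-s_0,0)$, and $\nu$ is
increasing to the left of this interval. This gives the point $x_c$, and
$f''\ge0$ for $x<x_c$.

Take $x=-U<x_c$ with $f(x)<0$. Then $\nu<0$ and
$\mathcal E[f]=U|f|f''-3f'|\nu|$. If $f'(x)\le0$, this is nonnegative. Let
$f'(x)>0$. The tangent line at $x$ lies below the graph of $f$ at $0$, and above
it far to the right. So it meets the graph at some $x_3>0$. By
Proposition~\ref{three},
\[
f(y)-\nu-f'(x)\,y=(y+U)^2(x_3-y)\,n(y),
\]
with $n$ positive, decreasing and convex for $y\ge-U$. Consequently
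$f''(x)=2(x_3+U)n(-U)$ and $|\nu|\le U^2x_3n(0)$. As $|f(x)|>Uf'(x)$, we obtain
\[
\mathcal E[f]\ge U^2f'(x)\,\bigl[2(x_3+U)\,n(-U)-3x_3\,n(0)\bigr].
\]
The bracket is nonnegative if $x_3\le2U$. If $x_3>2U$, we use
\[
0>f''(0)=(2x_3-4U)\,n(0)+2U(2x_3-U)\,n'(0)+U^2x_3\,n''(0).
\]
Together with convexity, this gives
\[
\frac{n(-U)}{n(0)}\ge1-U\frac{n'(0)}{n(0)}
\ge\frac{3(x_3-U)}{2x_3-U}\ge\frac{3x_3}{2(x_3+U)} .
\]
So $\mathcal E[f]\ge0$ in all cases. \fin

\section{Number of Limit Cycles}\label{number}

We can now state the main result.

\begin{Thm}\label{main}
For $\beta\ge1$ and all values of the other parameters, system (\ref{loop}) has
at most two periodic orbits with $K_2X\in\mathcal S$, counted with multiplicity.
They are the solutions of $\A(\rho)=\mu$, where $\A(0^+)=\mu_H$ and $\A$ has the
following shape.
\begin{itemize}
\item[(a)] If $s_0\le s_B$, then $\A'<0$. There is at most one cycle. It
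requires $\mu<\mu_H$, and it is hyperbolic and stable.
\item[(b)] If $s_0>s_B$, then $\A$ has exactly one critical point $\rho_F$. It
is a nondegenerate maximum, $\rho_F<s_0$, and $\mu_F=\A(\rho_F)$ satisfies
\[
\mu_H<\mu_F<\frac{\varepsilon}{(\beta+2)(\beta+2s_0)} .
\]
The cycles with $\rho<\rho_F$ are hyperbolic and unstable, those with
$\rho>\rho_F$ are hyperbolic and stable, and the one with $\rho=\rho_F$ is
double. For $\mu$ slightly below $\mu_F$ there are two cycles, both in $X>0$.
\item[(c)] If $\beta\ge2$, then $\A(\rho)$ has a finite limit
$\mu_\infty\le-2$ as $\rho\to s_0+p_1$. If in addition $s_0\ge1$, then
$\mu_\infty=-2$.
\end{itemize}
\end{Thm}

\Prf As a function of $y$, the right side of (\ref{Phi}) has a derivative with
the sign of $B^2-y^2$. In the admissible range $y+B=(s_0+1)^2-u^2+\beta-2>0$.
Also, $s_0^2-1\le B$ exactly when $s_0\le s_B$.

(a) In this case $\Phi$ is decreasing, so $\A<\mu_H$ by
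Proposition~\ref{curve}(ii). Theorem~\ref{unique} and
Proposition~\ref{checkU} then give $\A'<0$.

(b) Now $\Phi$ increases for small $u$, so $\A>\mu_H$ for small $\rho$. The
largest value of $\Phi$ is attained at $y=B$ and equals $1/((\beta+2)B)$, which
gives the upper bound. By Theorem~\ref{unique}, a critical point of $\A$ has
$\A\ge\mu_H$. By Theorem~\ref{double} and Propositions~\ref{checkH} and
\ref{curve}(i), it is then a nondegenerate maximum. So there is at most one
critical point, and it remains to prove $\A'(s_0)<0$.

If $\A(s_0)<\mu_H$, this follows from Theorem~\ref{unique}. Otherwise
$\mu\ge\mu_H>0$ for the cycle of amplitude $s_0$. At the base,
\[
\xi+\theta=\int_0^h\lambda\,\Bigl(\frac1a+\frac1b\Bigr)dz,
\]
and this is positive for the right arch. On the left arch put
\[
\delta=F(x)-F(-s_0)=\mu s+\varepsilon R(s)\ge0 .
\]
Since $(b-\delta)_z=-1/b$, we have $b>\delta$. By (\ref{ab}),
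\[
\frac\lambda a\le\frac d{dz}\log\frac{a+\delta}a,\qquad
\frac\lambda b\le\frac d{dz}\log\frac b{b-\delta}.
\]
Both logarithms are positive at the base and vanish at the tip. So
$\xi+\theta<0$ for the left arch. Hence $\theta_2<\theta_1$ and $\A'(s_0)<0$.

(c) The function $\A$ is eventually decreasing, and $R'(s_0)\le0$ for
$s_0\ge1$. Apply Proposition~\ref{curve}(iii). \fin

The assumption $\beta\ge1$ cannot be dropped from (a). For $0\le\beta<1$ and
$s_0<\sqrt{2-\beta}-1$ we have $s_0^2-1<-B$, so $\Phi$ increases for small $u$.
Proposition~\ref{curve}(ii), whose proof applies to these $\beta$ as well, then
gives small cycles with $\mu>\mu_H$.

\section{Case Study}\label{case}

For Cholette's model $\beta=2$ and $s_B=3$. The values $\mu=-2$, $\mu_H$ and
$\mu_F$ correspond to the gains
\[
K_c^\infty=-1-2\sqrt{\frac{K_i}C},\qquad
K_c^H=-1+\frac{K_1(K_2\Rf-1)}{C(1+K_2\Rf)^3},
\]
and a gain $K_c^F$ that satisfies
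\begin{equation}\label{KF}
K_c^H<K_c^F<-1+\frac{K_1}{8C(1+K_2\Rf)} .
\end{equation}

\begin{Cor}\label{chol}
Let $\beta=2$ and $K_2\Rf\ge1$. The periodic orbits in $X>-1/K_2$ are exactly
those of Table~\ref{tab}, and all except the double one are hyperbolic. The set
point attracts all solutions in this half-plane if and only if $K_c\ge K_c^H$
when $K_2\Rf\le3$, and if and only if $K_c>K_c^F$ when $K_2\Rf>3$.
\end{Cor}

\begin{table}[h]
\centering
\caption{Periodic orbits of the PI-controlled Cholette model.}\label{tab}
\begin{tabular}{lll}
\hline\hline
Set point & Gain & Periodic orbits\\
\hline
$1\le K_2\Rf\le3$ & $K_c^\infty<K_c<K_c^H$ & one, stable\\
 & otherwise & none\\
\hline
$K_2\Rf>3$ & $K_c^\infty<K_c\le K_c^H$ & one, stable\\
 & $K_c^H<K_c<K_c^F$ & two, inner unstable and outer stable\\
 & $K_c=K_c^F$ & one, double\\
 & otherwise & none\\
\hline
\end{tabular}
\end{table}

\Prf The table is read off from Theorem~\ref{main}. Outside the stated ranges of
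attraction, either the origin is a repeller or there is a periodic orbit.

Inside them, $\mu\ge0$ and $\mu>\A(\rho)$ for all $\rho$. We saw in
Proposition~\ref{curve} that orbits leave the first quadrant. In the third
quadrant $v+F$ increases, so $F(x)$ is bounded below and $x$ stays away from the
pole. Every orbit therefore tends to the origin or keeps returning to the
negative $x$-axis. In the second case its amplitudes decrease, because
$\ell_+<\ell_-$. They tend to zero, since there is no periodic orbit. \fin

Thus linear stability implies global stability for $1\le K_2\Rf\le3$. For larger
set points, a linearly stable design can coexist with a stable oscillation. Any
gain at or above the right side of (\ref{KF}) excludes this, whatever the value
of $K_i$.

The data used in \cite{IR} are $K_2=10$ and $K_1/C=300$, so the threshold is
$\Rf=0.3$. For $\Rf=1.4$ we have $K_c^H=7/45$ and $7/45<K_c^F<3/2$. This example
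also shows why Theorem~\ref{double} is needed. Let $K_c^H<K_c\le K_c^F$, so that
$f(0)>0$ and $\mu<\varepsilon/120$. The expression $x^2f''-3xf'+3f$ of
\cite{CCT} is then positive near $x=0$. At $x=-10$, that is at $X=0.4$, it equals
\[
3\mu-\frac9{125}\,\varepsilon<0 .
\]
Moreover $f$ is positive at $X=0$ and at $X=\Rf$, and it is negative somewhere
between them because there is a cycle. So the test of \cite{CCT} for dampings
with a single zero does not apply either.

\section{Absence of a Local Center}\label{center}

A period annulus would make $\A$ constant on an interval, which
Theorem~\ref{main} excludes. The question raised in \cite{IR} therefore has a
negative answer.

\begin{Cor}
For $\beta\ge1$, system (\ref{loop}) has no center and no period annulus with
$K_2X\in\mathcal S$. At $\mu=\mu_H$ the set point is a weak focus, which is
stable if $s_0\le s_B$ and unstable if $s_0>s_B$.
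\end{Cor}

The stability follows from the sign of $\A(\rho)-\mu_H$ for small $\rho$. Near
the Hopf value, the change of amplitude in one turn is
$O(|\mu-\mu_H|\rho+\rho^3)$. Small orbits therefore spiral very slowly, which
may explain why they looked closed in the simulations of \cite{IR}.

\section{Conclusions}

The main result is that the PI-controlled bioreactor with a Haldane rate,
$\beta\ge1$, has at most two limit cycles. All its periodic orbits lie on one
branch, which starts at the Hopf point and folds at most once. The fold is
present exactly when $K_2\Rf>1+\sqrt{\beta+2}$. For Cholette's model, this
extends uniqueness from a single gain to the whole unstable range, reveals an
interval of gains with two cycles, and rules out a center.

The fold gain is bounded by (\ref{KF}), but we have no closed formula for it. We
make no claim about the number of cycles for $\beta<1$, or for a controller that
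saturates. Theorems~\ref{unique} and \ref{double} do not depend on the form of
the kinetics, and they can be tested on other rate laws.

\end{document}
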